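\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\GP}{GP}
\newcommand{\GQ}{GQ}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}

\title{Stable Grothendieck polynomials and matrices of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 05E05; Secondary 14M15, 16T30}

\begin{document}

\begin{abstract}
We show that the bialgebra $\Gamma$ spanned by the stable Grothendieck polynomials is the coordinate ring of the infinite matrices of rank at most one, with coproduct dual to multiplication of power series. As an application, we prove Buch's conjecture on the structure of $\Gamma$. We also determine the corresponding bialgebras for the maximal orthogonal and the Lagrangian Grassmannians: they are a polynomial ring and its second Veronese subring.
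\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $K$-theory bialgebra of Grassmannians}

The Schubert classes in the cohomology of Grassmannians are represented by Schur functions, and the span of the Schur functions is the polynomial ring $\Lambda=\Z[h_1,h_2,\ldots]$. Much of classical Schubert calculus starts from this description. Our goal is to find its counterpart in $K$-theory.

Let $\hat\Lambda$ be the ring of symmetric power series in $x_1,x_2,\ldots$ with integer coefficients, with no bound on the degree. For a partition $\lambda$, the \textit{stable Grothendieck polynomial} $G_\lambda\in\hat\Lambda$ is the signed generating function of set-valued tableaux of shape $\lambda$, see \cite{B}. It represents the structure sheaf of a Schubert variety, and it equals $s_\lambda$ plus terms of higher degree. For example,
$$G_1=1-t,\qquad\text{where}\qquad t=\prod_{j\ge1}(1-x_j).$$

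Let $\Gamma$ be the set of \emph{finite} integer linear combinations of the $G_\lambda$. Buch \cite{B} deduced from his Littlewood-Richardson rules that $\Gamma$ is closed under product and coproduct, so that it is a bialgebra. Patrias and Pylyavskyy \cite{PP} lifted $\Gamma$ to a noncommutative bialgebra, the $K$-theoretic Poirier-Reutenauer bialgebra $KPR$, and obtained a second proof of this closure. They observed that $KPR$ has no antipode, and the same is true of $\Gamma$.

These rules tell us how to multiply in $\Gamma$, but they do not tell us which ring it is. Its completion $\hat\Lambda$ is of no help here, since passing to infinite sums erases the difference between $K$-theory and cohomology. In the part of \cite{B} devoted to the structure of $\Gamma$, Buch proposed the following.

\begin{conjecture*}[Buch \cite{B}]
\begin{enumerate}
\item[(a)] Each $G_\lambda$ is a polynomial in the elements $G_R$, where $R$ runs over the rectangles contained in $\lambda$.
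\item[(b)] The elements $\ldots,G_3,G_2,G_1,G_{11},G_{111},\ldots$ are algebraically independent.
\item[(c)] The localization $\Gamma[t^{-1}]$ is generated by $t^{-1}$ and the elements in \textup{(b)}.
\end{enumerate}
\end{conjecture*}

The cohomological version of each part is false. For instance, $s_{21}$ is not a polynomial in $s_1,s_2,s_{11}$, and these three satisfy the relation $s_1^2=s_2+s_{11}$.

\subsection{Generators and relations}

Consider the two series
\begin{equation}\label{eq:series}
H(z)=\prod_{j\ge1}\frac1{1-x_jz}=\sum_{a\ge0}h_az^a,\qquad
\e(u)=\prod_{j\ge1}\bigl(1-x_j(1+u)\bigr)=\sum_{b\ge0}\e_bu^b .
\end{equation}
Here $h_0=1$ and $\e_0=t$. To the box in row $i$ and column $j$ of the positive quadrant we attach the element
$$N_{ij}=\e_{i-1}h_{j-1}\in\hat\Lambda .$$
The matrix $(N_{ij})$ has rank one. Our main result says that its entries generate $\Gamma$, and that there are no other relations.

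\begin{theorem*}[Theorems \ref{thm:main} and \ref{thm:coprod}]
The elements $N_{ij}$ lie in $\Gamma$, and
$$\Gamma\;\cong\;\Z[N_{ij}: i,j\ge1]\,\big/\,(N_{ij}N_{kl}-N_{il}N_{kj}).$$
The coproduct is determined by the fact that the series $\sum_{i,j} N_{ij}u^{i-1}z^{j-1}$ is group-like.
\end{theorem*}

Thus $\operatorname{Spec}\Gamma$ is the cone over the Segre embedding of a product of two infinite-dimensional projective spaces. For example, the first four generators are
\begin{equation}\label{eq:four}
\begin{pmatrix}N_{11}&N_{12}\\N_{21}&N_{22}\end{pmatrix}=
\begin{pmatrix}1-G_1&G_1-G_2\\G_{11}-G_1&G_{22}-G_1^2\end{pmatrix}.
\end{equation}
The determinant of this matrix vanishes, and it follows that $\Gamma$ does not have unique factorization. In particular $\Gamma$ is not a polynomial ring, even over $\Q$.

The generators are compatible with Young diagrams in a strong sense.

\begin{theorem*}[Theorem \ref{thm:rect} and Corollary \ref{cor:buch}]
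For every partition $\lambda$, the elements $G_R$ for rectangles $R\subseteq\lambda$ generate the same ring as the elements $N_{ij}$ for boxes $(i,j)\in\lambda$, and this ring contains $G_\lambda$. All three parts of Buch's conjecture hold. Moreover, the nonempty rectangles form a minimal set of generators of $\Gamma$.
\end{theorem*}

\subsection{Orthogonal and Lagrangian Grassmannians}

Ikeda and Naruse \cite{IN} introduced symmetric series $\GP_\lambda$ and $\GQ_\lambda$, indexed by strict partitions, which represent the $K$-theoretic Schubert classes of the maximal orthogonal and the Lagrangian Grassmannians. Let $\Gamma_P$ and $\Gamma_Q$ be their finite integer spans. In these two cases a single series takes the place of \eqref{eq:series}:
\begin{equation}\label{eq:psi}
\psi(w)=\prod_{j\ge1}\frac{(1-x_j)-w}{1-(1-x_j)w}=\sum_{k\ge0}\psi_kw^k .
\end{equation}

\begin{theorem*}[Theorem \ref{thm:shifted}]
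The elements $\psi_k$ are algebraically independent, and
$$\Gamma_P=\Z[\psi_0,\psi_1,\psi_2,\ldots],\qquad \Gamma_Q=\Z[\psi_i\psi_j: i,j\ge0].$$
The series $\psi(w)$ is group-like.
\end{theorem*}

So the three classical families of cominuscule Grassmannians give a Segre cone, an affine space and a Veronese cone. All of these identifications hold over $\Z$.

\begin{remark}
Let us say how this relates to earlier work. That $\Gamma$ is a ring is due to Buch \cite{B}. That $\Gamma_P$ is a ring follows from Clifford, Thomas and Yong \cite{CTY}, and that $\Gamma_Q$ is a ring was proved by Lewis and Marberg \cite{LM}. We do not use these three results. They come out again as by-products, with no Littlewood-Richardson rule involved. Yeliussizov \cite{Y} classified the homomorphisms $\Gamma\to\mathbb R$ that are nonnegative on the (unsigned) $G_\lambda$. We do not know of an earlier description of any of the three rings by generators and relations, or of an earlier proof of Buch's conjecture.

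Jacobi-Trudi formulas for $G_\lambda$ are well known, see \cite{HIMN,I}. The formula of Theorem \ref{thm:det} is obtained by the classical method of reducing a bialternant modulo a polynomial. Its point is that the entries are finite sums. The use of Cauchy's determinant in Theorem \ref{thm:main} is the usual mechanism of the boson-fermion correspondence, which Iwao \cite{I} applied to Grothendieck polynomials. The cancellation property used in Section \ref{sec:shifted} is due to Ikeda and Naruse \cite{IN}, following Pragacz \cite{Pr}.
\end{remark}

\subsection{Plan of the paper}

In Section \ref{sec:det}, we show that the coefficients of the series \eqref{eq:series} are algebraically independent, and we write $G_\lambda$ as a determinant in them.

In Section \ref{sec:main}, we identify $\Gamma$ with the coordinate ring of rank one matrices. We then describe the coproduct and explain the absence of an antipode.

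In Section \ref{sec:rect}, we compare the $N_{ij}$ with the Grothendieck polynomials of rectangles and prove Buch's conjecture.

In Section \ref{sec:shifted}, we treat the orthogonal and Lagrangian Grassmannians. This section can be read independently of the others.

\section{A determinantal formula}\label{sec:det}

\subsection{Two independent series}

We write $f(x_1,\ldots,x_n)$ for the result of setting $x_j=0$ for all $j>n$ in $f\in\hat\Lambda$. An identity holds in $\hat\Lambda$ if and only if it holds in $n$ variables for all large $n$.

\begin{lemma}\label{lem:indep}
The elements $h_1,h_2,\ldots,\e_0,\e_1,\ldots$ are algebraically independent.
\end{lemma}

\begin{proof}
Fix $m$ and $k$, and let $n=m+k+1$. In $n$ variables, $h_1,\ldots,h_m$ and $\e_0,\ldots,\e_k$ are polynomials. It suffices to show that they take arbitrary complex values.

Put $E(z)=\prod_{j\le n}(1-x_jz)$. Every complex polynomial of degree at most $n$ with constant term $1$ has this form. Since $H(z)=1/E(z)$, prescribing $h_1,\ldots,h_m$ amounts to prescribing the Taylor expansion of $E$ at $0$ to order $m$. Since $\e(u)=E(1+u)$, prescribing $\e_0,\ldots,\e_k$ amounts to prescribing its Taylor expansion at $1$ to order $k$. Including $E(0)=1$, these are $n+1$ conditions, and they can be met by Hermite interpolation.
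\end{proof}

\subsection{Remainders}

Let $\xi=(1+u)^{-1}$, and regard the ring $\Z[u,\xi]$ as a subring of $\Z[[u]]$. It has the $\Z$-basis $1,u,u^2,\ldots,\xi,\xi^2,\ldots$. For $f\in\Z[u,\xi]$, let $f_+$ be the component of $f$ in the span of $\xi,\xi^2,\ldots$. In other words, $f_+$ is the polar part of $f$ at $u=-1$. Define the \textit{remainder} of $f$ by
\begin{equation}\label{eq:rho}
\rho(f)=f-\e(u)\sum_{a\ge0}h_a\,(\xi^{-a}f)_+\ \in\ \hat\Lambda[[u]].
\end{equation}
The sum is finite, and $\rho$ is $\Z$-linear. If $f$ is a polynomial in $u$, then $\rho(f)=f$.

\begin{example}
We have $\rho(\xi)=\xi-\e(u)\xi$ and $\rho(\xi^2)=\xi^2-\e(u)(\xi^2+h_1\xi)$. In general, $\rho(\xi^c)=\xi^c-\e(u)\sum_{a<c}h_a\xi^{c-a}$. Summing over $c$ gives
\begin{equation}\label{eq:gen}
\sum_{c\ge1}\rho(\xi^c)z^{c-1}=\frac{1-H(z)\e(u)}{1+u-z}.
\end{equation}
\end{example}

The next lemma explains the name.

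\begin{lemma}\label{lem:rem}
Work in $n$ variables and put $u_j=(1-x_j)/x_j$. Let $f=u^{i-1}\xi^c$, where $1\le i\le n$ and $c\ge0$. Then $\rho(f)$ is a polynomial in $u$ of degree less than $n$, and it takes the same value as $f$ at each of $u_1,\ldots,u_n$.
\end{lemma}

\begin{proof}
In $n$ variables, $\e(u)$ is a polynomial of degree $n$ with roots $u_1,\ldots,u_n$, none of which is $-1$. The Taylor expansion of $1/\e(u)$ at $u=-1$ is $\sum_ah_a(1+u)^a$. Hence $q=\sum_ah_a(\xi^{-a}f)_+$ is the polar part of $f/\e$ at $-1$.

It follows that $\rho(f)=\e\cdot(f/\e-q)$ has no pole at $-1$. Since $\rho(f)=f-\e q$ has no other finite pole, it is a polynomial, and it agrees with $f$ at the roots of $\e$. As $u\to\infty$, both $f$ and $\e q$ are $O(u^{n-1})$, because $q$ vanishes at infinity.
\end{proof}

\subsection{The formula}

We use the following standard expression for $G_\lambda$ as a ratio of alternants.

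\begin{theorem}[{see \cite[Section 2]{IN}}]\label{thm:bialt}
If $\lambda$ has at most $n$ rows, then
$$G_\lambda(x_1,\ldots,x_n)=\frac{\det\bigl(x_j^{\lambda_i+n-i}(1-x_j)^{i-1}\bigr)_{i,j=1}^n}{\prod_{i<j}(x_i-x_j)}.$$
\end{theorem}

Let $[u^k]F$ denote the coefficient of $u^k$ in a power series $F$.

\begin{theorem}\label{thm:det}
If $\lambda$ has at most $\ell$ rows, then
$$G_\lambda=\det\Bigl([u^{k-1}]\,\rho\bigl(u^{i-1}\xi^{\lambda_i}\bigr)\Bigr)_{i,k=1}^{\ell}.$$
\end{theorem}

\begin{proof}
Work in $n\ge\ell$ variables and put $f_i=u^{i-1}\xi^{\lambda_i}$ for $1\le i\le n$. Since $\xi$ takes the value $x_j$ at $u_j$, the $(i,j)$ entry in Theorem \ref{thm:bialt} is $x_j^{n-1}f_i(u_j)$. Dividing by the case $\lambda=\emptyset$, in which $G_\lambda=1$, we get
$$G_\lambda(x_1,\ldots,x_n)=\det\bigl(f_i(u_j)\bigr)\big/\det\bigl(u_j^{k-1}\bigr).$$
By Lemma \ref{lem:rem}, we have $f_i(u_j)=\sum_{k=1}^nC_{ik}u_j^{k-1}$ with $C_{ik}=[u^{k-1}]\rho(f_i)$. So the ratio equals $\det(C_{ik})_{i,k=1}^n$. For $i>\ell$ we have $\rho(f_i)=u^{i-1}$, so row $i$ of this matrix is the $i$th unit vector. The determinant therefore equals its upper left $\ell\times\ell$ minor.
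\end{proof}

\begin{example}\label{ex:small}
Modulo $u^2$, and with $g=1-\e_0$, we have
\begin{align*}
\rho(\xi)&=g-(g+\e_1)u,\\
\rho(\xi^2)&=(g-\e_0h_1)-(2g+\e_1+\e_1h_1-\e_0h_1)u .
\end{align*}
Using $u\xi=1-\xi$ and $u\xi^2=\xi-\xi^2$, Theorem \ref{thm:det} gives
\begin{align*}
G_1&=1-N_{11},& G_2&=1-N_{11}-N_{12},\\
G_{11}&=1-N_{11}+N_{21},& G_{21}&=1-N_{11}^2-N_{12}+N_{21},\\
G_{22}&=(1-N_{11})^2+N_{22}.
\end{align*}
Solving for the $N_{ij}$, we obtain \eqref{eq:four}.
\end{example}

\section{The bialgebra of rank one matrices}\label{sec:main}

\subsection{The Segre ring}

Let $S\subset\hat\Lambda$ be the ring generated by the $N_{ij}$. Let $S_d$ be the span of the products
\begin{equation}\label{eq:balanced}
h_{a_1}\cdots h_{a_d}\,\e_{b_1}\cdots\e_{b_d},\qquad a_p,b_p\ge0,
\end{equation}
so that $S=\sum_{d\ge0}S_d$.

\begin{lemma}\label{lem:segre}
The sum $S=\bigoplus_dS_d$ is direct. The ideal of relations among the $N_{ij}$ is generated by the $2\times2$ minors $N_{ij}N_{kl}-N_{il}N_{kj}$.
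\end{lemma}

\begin{proof}
The product \eqref{eq:balanced} determines the multiset of the $b_p$ and hence $d$. It determines the multiset of nonzero $a_p$, and hence the multiset of all the $a_p$. So, by Lemma \ref{lem:indep}, the products indexed by distinct pairs of multisets are linearly independent.

The minors vanish in $S$. Modulo the minors, we may exchange the column indices of any two factors of a monomial in the $N_{ij}$. Thus the class of a monomial depends only on its multiset of rows and its multiset of columns. The quotient by the minors is therefore spanned by a set that maps bijectively to a basis of $S$.
\end{proof}

\subsection{Product structure}

Define elements $K_{ck}\in S_1$ by
$$K(z,u)=\frac{H(z)\e(u)}{1+u-z}=\sum_{c,k\ge1}K_{ck}z^{c-1}u^{k-1}.$$

\begin{lemma}\label{lem:minors}
Every minor of the matrix $(K_{ck})$ lies in $\Gamma$.
\end{lemma}

\begin{proof}
Fix $\ell$ and $m$. Let $V\subset\Z[u,\xi]$ be the span of $1,u,\ldots,u^{\ell-1},\xi,\ldots,\xi^m$, a free abelian group of rank $\ell+m$. Define a $\Z$-linear map
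$$\delta:\textstyle\bigwedge^\ell V\longrightarrow\hat\Lambda,\qquad
f_1\wedge\cdots\wedge f_\ell\longmapsto\det\bigl([u^{k-1}]\rho(f_i)\bigr)_{i,k=1}^\ell .$$
Its image has rank at most $\binom{\ell+m}{\ell}$. By Theorem \ref{thm:det}, the image contains $G_\lambda$ for each of the $\binom{\ell+m}{\ell}$ partitions $\lambda$ with at most $\ell$ rows and at most $m$ columns. These are linearly independent, so every element of the image is a rational linear combination of them. Since $G_\lambda$ is $s_\lambda$ plus terms of higher degree, induction on $|\lambda|$ shows that the coefficients of such a combination are integers. Thus the image of $\delta$ lies in $\Gamma$.

For $1\le c\le m$, let $\tau_c$ be the Taylor polynomial of $\xi^c$ of degree less than $\ell$, and put $v_c=\tau_c-\xi^c\in V$. By \eqref{eq:gen},
$$\rho(v_c)\equiv\sum_kK_{ck}u^{k-1}\pmod{u^\ell}.$$
Apply $\delta$ to the wedge product of $d$ of the $v_c$ and $\ell-d$ of the powers $u^{k-1}$. Up to sign, this produces every $d\times d$ minor of $(K_{ck})_{c\le m,\,k\le\ell}$. Since $\ell$ and $m$ were arbitrary, the claim follows.
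\end{proof}

\begin{theorem}\label{thm:main}
We have $\Gamma=S$. In particular $\Gamma$ is a ring, and
$$\Gamma\cong\Z[N_{ij}:i,j\ge1]\,\big/\,(N_{ij}N_{kl}-N_{il}N_{kj}).$$
\end{theorem}

\begin{proof}
By \eqref{eq:rho}, each entry of the determinant in Theorem \ref{thm:det} lies in $S_0+S_1$. Hence $\Gamma\subseteq S$.

For the converse, fix $d$ and consider
$$F=\prod_{i=1}^dH(z_i)\prod_{j=1}^d\e(u_j),$$
whose coefficients are exactly the products \eqref{eq:balanced}. Write $D(z)=\prod_{i<j}(z_i-z_j)$, and similarly for $D(u)$. Cauchy's determinant evaluation gives
$$\prod_{i,j=1}^d(1+u_j-z_i)\cdot\det\bigl(K(z_i,u_j)\bigr)_{i,j=1}^d=\pm\,D(z)D(u)F.$$
Each coefficient of $\det(K(z_i,u_j))$ is zero or is a minor of $(K_{ck})$ up to sign. By Lemma \ref{lem:minors}, all coefficients of $D(z)D(u)F$ lie in $\Gamma$.

Now $F$ is symmetric in the $z_i$ and in the $u_j$, so we may write
$$F=\sum_{\mu,\nu}c_{\mu\nu}\,s_\mu(z_1,\ldots,z_d)\,s_\nu(u_1,\ldots,u_d),$$
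where $\mu$ and $\nu$ have at most $d$ rows. The element $c_{\mu\nu}$ is the coefficient of $\prod_iz_i^{\mu_i+d-i}u_i^{\nu_i+d-i}$ in $D(z)D(u)F$, so it lies in $\Gamma$. Each coefficient of $F$ is a finite integer combination of the $c_{\mu\nu}$. Thus $S_d\subseteq\Gamma$ for all $d$. The presentation is given by Lemma \ref{lem:segre}.
\end{proof}

\begin{corollary}
Neither $\Gamma$ nor $\Gamma\otimes\Q$ is a unique factorization domain. In particular, neither is a polynomial ring.
\end{corollary}

\begin{proof}
Both are graded domains, with degree zero parts $\Z$ and $\Q$. The $N_{ij}$ are part of a basis and have degree one, so they are irreducible and pairwise non-associate. But $N_{11}N_{22}=N_{12}N_{21}$.
\end{proof}

\begin{remark}
The grading $\Gamma=\bigoplus_dS_d$ is not the one by $|\lambda|$, which does not respect the product. If we set every $N_{ij}$ equal to zero, the matrix in Theorem \ref{thm:det} becomes unitriangular. So the vertex of the cone $\operatorname{Spec}\Gamma$ is the homomorphism that sends every $G_\lambda$ to $1$.
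\end{remark}

\subsection{Coproduct and antipode}

The coproduct $\Delta$ on $\hat\Lambda$ splits the variables into two alphabets, and the counit sets all variables to zero. Put
$$N(z,u)=H(z)\e(u)=\sum_{i,j\ge1}N_{ij}u^{i-1}z^{j-1}.$$

\begin{theorem}\label{thm:coprod}
We have
$$\Delta(N_{ij})=\sum_{\substack{i'+i''=i+1\\ j'+j''=j+1}}N_{i'j'}\otimes N_{i''j''},$$
and $\Gamma$ is a bialgebra. For any commutative ring $A$, the convolution monoid of ring homomorphisms $\Gamma\to A$ is the multiplicative monoid of those series in $A[[z,u]]$ whose matrix of coefficients has vanishing $2\times2$ minors.
\end{theorem}

\begin{proof}
The series $N(z,u)$ is a product of one factor for each variable $x_j$, and this factor is $1$ when $x_j=0$. Hence $\Delta N(z,u)=N(z,u)\otimes N(z,u)$, and the counit sends $N(z,u)$ to $1$. The formula follows by taking coefficients. Since $\Delta$ is a ring homomorphism, Theorem \ref{thm:main} gives $\Delta(\Gamma)\subseteq\Gamma\otimes\Gamma$. By the same theorem, a homomorphism $\Gamma\to A$ is the same thing as a choice of the image of $N(z,u)$, subject to the vanishing of the minors. Convolution multiplies these images.
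\end{proof}

\begin{corollary}
The bialgebra $\Gamma$ has no antipode, while $\Gamma[t^{-1}]$ is a Hopf algebra.
\end{corollary}

\begin{proof}
A power series is invertible exactly when its constant term is, and the constant term of $N(z,u)$ is $t$. If the constant term is invertible, the vanishing of the minors says that the series is a series in $z$ times a series in $u$. Its inverse then has the same form. So the monoid of Theorem \ref{thm:coprod} is not a group, as it contains the zero series, and $\Gamma[t^{-1}]$ represents its group of units.
\end{proof}

\begin{remark}
The morphism $\phi$ of \cite{PP} maps $KPR$ onto the span of the series $J_\lambda$, and the substitution $x_j\mapsto-x_j/(1-x_j)$ takes $J_\lambda$ to $\pm G_\lambda$. So Theorems \ref{thm:main} and \ref{thm:coprod} also describe the image of $\phi$. The element $\emptyset+[[1]]$, whose failure to be invertible is the obstruction to an antipode found in \cite{PP}, corresponds to $t=N_{11}$.
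\end{remark}

\section{Rectangles and Buch's conjecture}\label{sec:rect}

\subsection{Which generators occur}

In this subsection we expand the determinant of Theorem \ref{thm:det} as a polynomial in indeterminates $h_0,h_1,\ldots,\e_0,\e_1,\ldots$, and we put $h_0=1$ only at the end. Each monomial has the form \eqref{eq:balanced}. We can turn it into a monomial in the $N_{ij}$ by pairing the $h$'s with the $\e$'s in any way we like, and we shall use this freedom twice.

Let $\lambda$ have $\ell$ rows, and put
$$f_i=u^{i-1}\xi^{\lambda_i},\qquad f_{i,a}=(\xi^{-a}f_i)_+ .$$
Note that $f_{i,a}=0$ unless $a<\lambda_i$. Row $i$ of the determinant lists the first $\ell$ coefficients of
$$f_i-\sum_{a,b\ge0}h_a\e_b\,u^bf_{i,a}.$$
By multilinearity,
\begin{equation}\label{eq:expand}
G_\lambda=\sum_{I\subseteq\{1,\ldots,\ell\}}\ \sum_{(a_i,b_i)_{i\in I}}(-1)^{|I|}\,D(I,a,b)\prod_{i\in I}h_{a_i}\e_{b_i}.
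\end{equation}
Here $0\le a_i<\lambda_i$ and $0\le b_i<\ell$. The integer $D(I,a,b)$ is the determinant whose row $i$ comes from $u^{b_i}f_{i,a_i}$ if $i\in I$, and from $f_i$ otherwise.

\begin{lemma}\label{lem:hall}
Let $I=\{i_1<\cdots<i_d\}$, and let $\beta_1\le\cdots\le\beta_d$ be the numbers $b_i$ in increasing order. If $D(I,a,b)\ne0$, then $\beta_p<i_p$ for all $p$.
\end{lemma}

\begin{proof}
Since the determinant is nonzero, at most $\ell-i_p$ of its rows come from series divisible by $u^{i_p}$. The rows with $i\notin I$ and $i>i_p$ do, and there are $(\ell-i_p)-(d-p)$ of them. So do the rows with $i\in I$ and $b_i\ge i_p$. Hence at most $d-p$ of the $b_i$ are greater than or equal to $i_p$.
\end{proof}

\begin{lemma}\label{lem:support}
The element $G_\lambda$ is an integer polynomial in the $N_{ij}$ with $(i,j)\in\lambda$.
\end{lemma}

\begin{proof}
In a nonzero term of \eqref{eq:expand}, pair $h_{a_{i_p}}$ with $\e_{\beta_p}$. Their product is the generator attached to the box in row $\beta_p+1\le i_p$ and column $a_{i_p}+1\le\lambda_{i_p}$. This box lies in $\lambda$.
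\end{proof}

\begin{lemma}\label{lem:corner}
Let $R$ be the rectangle with $\ell$ rows and $m$ columns. Then $G_R-(-1)^\ell N_{\ell m}$ is an integer polynomial in the generators attached to the other boxes of $R$.
\end{lemma}

\begin{proof}
Only $h_0,\ldots,h_{m-1}$ and $\e_0,\ldots,\e_{\ell-1}$ occur in the determinant. The variable $\e_{\ell-1}$ occurs only in the last column, so the determinant has degree at most one in it. We have
$$f_{i,m-1}=(u^{i-1}\xi)_+=(-1)^{i-1}\xi,$$
so the coefficient of $h_{m-1}$ in the matrix has rank one. Hence the determinant has degree at most one in $h_{m-1}$ as well.

Consider a monomial \eqref{eq:balanced} of the determinant. If $d\ge2$, we can choose the pairing so that $h_{m-1}$ and $\e_{\ell-1}$ are not partners, because each occurs at most once. So the only monomial that requires $N_{\ell m}$ is $h_{m-1}\e_{\ell-1}$ itself. By Lemma \ref{lem:hall}, it arises in \eqref{eq:expand} only from $I=\{\ell\}$. The corresponding matrix is triangular, with diagonal entries $1,\ldots,1,(-1)^{\ell-1}$. The coefficient of the monomial is thus $(-1)^\ell$.
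\end{proof}

\subsection{Proof of the conjecture}

\begin{theorem}\label{thm:rect}
For every partition $\lambda$ we have
$$G_\lambda\ \in\ \Z[N_{ij}:(i,j)\in\lambda]\ =\ \Z[G_R: R\subseteq\lambda\text{ a rectangle}].$$
\end{theorem}

\begin{proof}
The membership is Lemma \ref{lem:support}. The same lemma, applied to each $R$, shows that the ring on the right is contained in the ring on the left. The opposite inclusion follows from Lemma \ref{lem:corner} by induction on $i+j$.
\end{proof}

\begin{example}
Substituting \eqref{eq:four} in the formula for $G_{21}$ from Example \ref{ex:small} gives $G_{21}=G_2+G_{11}-G_1^2$, which involves only rectangles inside $(2,1)$. The vanishing of the determinant of \eqref{eq:four} reads
$$t\,G_{22}=G_1G_2+G_1G_{11}-G_2G_{11}-G_1^3 .$$
\end{example}

\begin{corollary}\label{cor:buch}
Parts \textup{(a)}, \textup{(b)} and \textup{(c)} of Buch's conjecture hold. More precisely, if $\lambda$ has $\ell$ rows, then $t^\ell G_\lambda$ is an integer polynomial in
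$$G_{\lambda_1},\ldots,G_2,G_1,G_{11},\ldots,G_{1^\ell}.$$
The $G_R$, for nonempty rectangles $R$, generate $\Gamma$, and no proper subset of them does.
\end{corollary}

\begin{proof}
Part (a) is contained in Theorem \ref{thm:rect}.

Apply that theorem to the hook with $\ell$ rows and $m$ columns. It says that the $\ell+m-1$ elements $G_m,\ldots,G_1,\ldots,G_{1^\ell}$ generate the ring
$$\Z[\e_0h_{m-1},\ldots,\e_0h_1,\e_0,\e_1,\ldots,\e_{\ell-1}].$$
This ring has transcendence degree $\ell+m-1$ by Lemma \ref{lem:indep}, which proves (b). For $m=\lambda_1$ it contains $tN_{ij}=N_{i1}N_{1j}$ for all $(i,j)\in\lambda$. By \eqref{eq:expand}, $G_\lambda$ has degree at most $\ell$ in these $N_{ij}$, so the ring contains $t^\ell G_\lambda$. This proves (c) and its refinement.

Finally, let $\mathfrak m=\bigoplus_{d\ge1}S_d$. The $N_{ij}$ form a basis of $\mathfrak m/\mathfrak m^2$. Each $G_R-1$ lies in $\mathfrak m$, and Lemma \ref{lem:corner} shows that these elements are related to the $N_{ij}$, modulo $\mathfrak m^2$, by a triangular matrix with diagonal entries $\pm1$. So they form a basis too. A subset of $\mathfrak m$ that generates $\Gamma$ must span $\mathfrak m/\mathfrak m^2$, so no rectangle can be left out.
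\end{proof}

\section{Orthogonal and Lagrangian Grassmannians}\label{sec:shifted}

\subsection{The series $\GP_\lambda$ and $\GQ_\lambda$}

Put $x\oplus y=x+y-xy$ and $x\ominus y=(x-y)/(1-y)$. It is convenient to write $X_j=1-x_j$, so that
\begin{equation}\label{eq:ratio}
\frac{x_i\oplus x_j}{x_i\ominus x_j}=\frac{X_j(1-X_iX_j)}{X_j-X_i}.
\end{equation}
For a sequence $\alpha=(\alpha_1,\ldots,\alpha_r)$ of positive integers, define
\begin{equation}\label{eq:F}
F_\alpha(x_1,\ldots,x_n)=\sum_{i_1,\ldots,i_r}\ \prod_{p=1}^r\Bigl(x_{i_p}^{\alpha_p}\prod_{j\notin\{i_1,\ldots,i_p\}}\frac{x_{i_p}\oplus x_j}{x_{i_p}\ominus x_j}\Bigr),
\end{equation}
where the sum is over sequences of distinct indices in $\{1,\ldots,n\}$. The product of this symmetric function with the Vandermonde determinant is an alternating polynomial with integer coefficients. So $F_\alpha$ is itself a polynomial with integer coefficients. Setting $x_n=0$ recovers the same sum in $n-1$ variables, and thus $F_\alpha\in\hat\Lambda$.

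Following \cite{IN}, with $\beta=-1$, for a strict partition $\lambda$ with $r$ parts we set $\GP_\lambda=F_\lambda$. We define $\GQ_\lambda$ by the same formula, with each $x^{\lambda_p}$ replaced by
$$(x\oplus x)\,x^{\lambda_p-1}=2x^{\lambda_p}-x^{\lambda_p+1}.$$
The lowest degree terms of $\GP_\lambda$ and $\GQ_\lambda$ are $P_\lambda$ and $2^rP_\lambda$, where $P_\lambda$ is the Schur $P$-function. We need two classical facts \cite[Chapter III]{Mac}. First, the $P_\lambda$ for strict $\lambda$ form a basis of the ring $\Q[p_1,p_3,p_5,\ldots]$ generated by the odd power sums. Second, $P_\lambda$ is the monomial symmetric function $m_\lambda$ plus an integer combination of $m_\mu$ with $\mu$ lower in dominance order.

We say that $f\in\hat\Lambda$ has the \textit{cancellation property} if, for all $n$,
$$f(s,\,0\ominus s,\,x_3,\ldots,x_n)=f(0,0,x_3,\ldots,x_n).$$
The substitution on the left amounts to $X_1X_2=1$. Let $L_m$ be the group of all $f\in\hat\Lambda$ that have the cancellation property and have degree at most $m$ in each variable.

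\begin{lemma}\label{lem:inL}
Let $\lambda$ be a strict partition with $r$ parts.
\begin{enumerate}
\item We have $\GP_\lambda\in L_{\lambda_1}$ and $\GQ_\lambda\in L_{\lambda_1+1}$.
\item We have $\GQ_\lambda(2,x_2,\ldots,x_n)=\GQ_\lambda(x_2,\ldots,x_n)$.
\item We have $\GQ_\lambda\equiv\GP_{(\lambda_1+1,\ldots,\lambda_r+1)}\pmod 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $X_1X_2=1$. A term of \eqref{eq:F} in which $1$ or $2$ is among the $i_p$ contains the factor $x_1\oplus x_2=0$. In the other terms, the factors \eqref{eq:ratio} for $j=1$ and $j=2$ have product $1$. This gives the cancellation property.

Next we bound the growth of each term as $x_1\to\infty$. The ratio \eqref{eq:ratio} has degree $0$ in $X_i$ and degree $1$ in $X_j$. So a term of $\GP_\lambda$ with $i_p=1$ has degree $\lambda_p+p-1\le\lambda_1$ in $x_1$. A term in which no $i_p$ equals $1$ has degree $r\le\lambda_1$. For $\GQ_\lambda$ the first bound goes up by one.

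(2) If $x_1=2$, then $x_1\oplus x_1=0$, so the terms with some $i_p=1$ vanish. In the other terms, the factor \eqref{eq:ratio} with $X_j=-1$ equals $1$.

(3) Expand $\prod_p(2x^{\lambda_p}-x^{\lambda_p+1})$. All terms but one contribute even multiples of series $F_\alpha$.
\end{proof}

Parts (1) and (2) are essentially in \cite{IN}, and part (3) also follows from the expansion of Chiu and Marberg \cite{CM}.

\begin{lemma}\label{lem:basisGP}
The $2^m$ series $\GP_\lambda$ with $\lambda_1\le m$ form a $\Z$-basis of $L_m$.
\end{lemma}

\begin{proof}
They lie in $L_m$, and they are linearly independent because their lowest terms are. Let $f\in L_m$ be nonzero, and let $g$ be its homogeneous component of lowest degree. Taking lowest terms in the cancellation property shows that $g$ is unchanged by adjoining a pair of variables $s,-s$. Adjoining such pairs fixes the odd power sums and shifts the even ones by independent amounts. Hence $g\in\Q[p_1,p_3,\ldots]$.

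Write $g=\sum c_\lambda P_\lambda$. By triangularity with respect to the monomials, the $c_\lambda$ are integers, and $c_\lambda=0$ unless $\lambda_1\le m$. So $f-\sum c_\lambda\GP_\lambda$ lies in $L_m$ and starts in a higher degree. The argument also shows that a nonzero element of $L_m$ starts in degree at most $\binom{m+1}2$. So this process reaches zero after finitely many steps.
\end{proof}

\subsection{A second basis}

Recall from \eqref{eq:psi} that $\psi(w)=\prod_j(X_j-w)/(1-X_jw)$. Its coefficients lie in $\hat\Lambda$, and $\psi_0=t$. If $X_1X_2=1$, the first two factors have product $1$. So every polynomial in the $\psi_k$ has the cancellation property.

\begin{lemma}\label{lem:indeppsi}
The elements $\psi_0,\psi_1,\ldots$ are algebraically independent over $\Q$, and their reductions modulo any prime $p$ are algebraically independent over $\mathbb F_p$.
\end{lemma}

\begin{proof}
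In $n$ variables, the $\psi_k$ are integer polynomials in $X_1,\ldots,X_n$. It suffices to show that, over any algebraically closed field, the values of $(\psi_0,\ldots,\psi_{n-1})$ fill a nonempty Zariski open set.

Write $\prod_j(1-X_jw)=\sum_{i=0}^nc_iw^i$. Then $c_0=1$, and $c_1,\ldots,c_n$ take arbitrary values. The numerator of $\psi(w)$ is $(-1)^n\sum_ic_iw^{n-i}$. So $\psi_0,\ldots,\psi_{n-1}$ take prescribed values $y_0,\ldots,y_{n-1}$ if and only if
$$(-1)^nc_{n-k}=\sum_{i=0}^ky_{k-i}c_i\qquad(0\le k<n).$$
This is a system of $n$ linear equations in $c_1,\ldots,c_n$. Its determinant is a polynomial in the $y_k$ that equals $\pm1$ at $y=0$. The system is solvable wherever this polynomial is nonzero.
\end{proof}

For $d\ge0$ and a partition $\mu$ with at most $d$ rows, define $\sigma_{d,\mu}$ by
$$\psi(w_1)\cdots\psi(w_d)=\sum_\mu\sigma_{d,\mu}\,s_\mu(w_1,\ldots,w_d).$$
The coefficient of $m_\mu(w_1,\ldots,w_d)$ on the left is $\psi_{\mu_1}\cdots\psi_{\mu_d}$. Since monomial and Schur polynomials are both $\Z$-bases in each degree, the $\sigma_{d,\mu}$ with $d$ fixed form a $\Z$-basis of the homogeneous polynomials of degree $d$ in the $\psi_k$.

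We will use the following observation twice. Suppose that a subgroup $L\subset\hat\Lambda$ is free of rank $k$, and that $k$ of its elements remain linearly independent in $\hat\Lambda/p\hat\Lambda$ for every prime $p$. Then these elements form a basis of $L$. Indeed, the determinant expressing them in a basis of $L$ is not divisible by any prime.

\begin{lemma}\label{lem:basissigma}
The elements $\sigma_{d,\mu}$ with $d+\mu_1\le m$ form a $\Z$-basis of $L_m$.
\end{lemma}

\begin{proof}
Separating the variable $X_1$, we have
$$\prod_{i=1}^d\psi(w_i)=\prod_{i=1}^d(X_1-w_i)\cdot\sum_{k\ge0}X_1^k\,h_k(w_1,\ldots,w_d)\cdot\Psi,$$
where $\Psi$ is symmetric in the $w_i$ and does not involve $X_1$. By the Pieri rule, $s_\mu$ can occur in a multiple of $h_k$ only if $k\le\mu_1$. So $\sigma_{d,\mu}$ has degree at most $d+\mu_1$ in $X_1$, and the given elements lie in $L_m$.

For each $d$ there are $\binom md$ choices of $\mu$, so there are $2^m$ elements in all. This is the rank of $L_m$, by Lemma \ref{lem:basisGP}. They are linearly independent modulo every prime by Lemma \ref{lem:indeppsi}, so they form a basis.
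\end{proof}

\begin{example}
The group $L_2$ has the two bases $1,\GP_1,\GP_2,\GP_{21}$ and $1,\psi_0,\psi_1,\psi_0^2$. They are related by
$$\GP_1=1-\psi_0,\qquad \GP_2=(1-\psi_0)^2,\qquad \GP_{21}=1+\psi_1-\psi_0^2 .$$
\end{example}

\subsection{The two bialgebras}

\begin{theorem}\label{thm:shifted}
We have
$$\Gamma_P=\Z[\psi_0,\psi_1,\ldots]\qquad\text{and}\qquad\Gamma_Q=\Z[\psi_i\psi_j:i,j\ge0].$$
Thus $\Gamma_P$ is a polynomial ring, and $\Gamma_Q$ is its subring of even polynomials. Both are bialgebras, with coproduct determined by $\Delta(\psi_k)=\sum_{i+j=k}\psi_i\otimes\psi_j$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basisGP}, the union of the $L_m$ is $\Gamma_P$. By Lemma \ref{lem:basissigma}, it is the span of all the $\sigma_{d,\mu}$, which is $\Z[\psi_0,\psi_1,\ldots]$.

For $m\ge1$, let $L_m^{\mathrm{ev}}$ be the group of elements of $L_m$ that are even polynomials in the $\psi_k$. It has as a basis the $\sigma_{d,\mu}\in L_m$ with $d$ even, so its rank is $2^{m-1}$. Adjoining a variable equal to $2$, that is, with $X=-1$, multiplies $\psi(w)$ by $-1$. So parts (1) and (2) of Lemma \ref{lem:inL} show that the $2^{m-1}$ series $\GQ_\lambda$ with $\lambda_1\le m-1$ lie in $L_m^{\mathrm{ev}}$.

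These series are linearly independent modulo each odd prime, because their lowest terms $2^rP_\lambda$ are. They are linearly independent modulo $2$ by part (3) of Lemma \ref{lem:inL}, because the $P_\lambda$ are. Hence they form a basis of $L_m^{\mathrm{ev}}$. Taking the union over $m$ identifies $\Gamma_Q$ with the ring of even polynomials.

Finally, $\psi(w)$ is a product of one factor for each variable, so it is group-like. The resulting coproduct sends even polynomials into $\Gamma_Q\otimes\Gamma_Q$.
\end{proof}

As in Lemma \ref{lem:segre}, the relations among the generators $\psi_i\psi_j$ are generated by the $2\times2$ minors of the matrix that they form. So $\Gamma_Q$ is the coordinate ring of the \emph{symmetric} matrices of rank at most one. We also obtain the Lagrangian analogue of parts (b) and (c) of Buch's conjecture.

\begin{corollary}
The one-row series $\GQ_1,\GQ_2,\ldots$ are algebraically independent. Together with $t^{-2}=(1-\GQ_1)^{-1}$, they generate $\Gamma_Q[t^{-2}]$.
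\end{corollary}

\begin{proof}
Work in $n$ variables, and consider the form
$$\omega=\frac{(1-w)^{k-1}}{w\,\psi(w)}\,dw .$$
By \eqref{eq:ratio}, the $i$th term in the sum defining $\GQ_k$ is $-t\Res_{w=X_i}\omega$. Hence $\GQ_k=t(\Res_0\omega+\Res_\infty\omega)$. The residue at $0$ is $1/t$. The residue at infinity is computed using $\psi(1/w)=1/\psi(w)$, and we find
$$\GQ_k=1-\sum_{j=0}^{k-1}(-1)^j\binom{k-1}{j}\psi_0\psi_j .$$
So $\GQ_1,\ldots,\GQ_k$ generate the same ring as $\psi_0^2,\psi_0\psi_1,\ldots,\psi_0\psi_{k-1}$, and the latter are algebraically independent. The second claim follows from $\psi_i\psi_j=(\psi_0\psi_i)(\psi_0\psi_j)/t^2$.
\end{proof}

This again has no counterpart in cohomology, where $Q_1^2=2Q_2$. We have not proved a shifted analogue of part (a), and we close with that question.

\begin{problem}
Is each $\GQ_\lambda$ a polynomial in the $\GQ_\mu$, where $\mu$ runs over the shifted shapes contained in $\lambda$ that have a single corner?
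\end{problem}

\end{document}
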